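\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\res}{\mathrm{res}}

\title{The Gelfand--Tsetlin algebra of the symmetric group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the Jucys--Murphy elements generate a maximal commutative subalgebra of the group algebra of $S_n$, whose dimension is the number of standard tableaux with $n$ nodes. We prove that in every characteristic $p>0$ both properties fail once $n$ exceeds an explicit linear function of $p$, and that a positive proportion of the dimension is lost as $n\to\infty$. Thus Murphy's description of the centre of $\Z S_n$ has no analogue for the Gelfand--Tsetlin algebra. Both properties also fail in large rank for every cyclotomic Hecke algebra with integral parameters and finite quantum characteristic. The proof compares the Khovanov--Lauda--Rouquier grading with the degrees needed to interpolate functions on content vectors.
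\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
This paper concerns the reduction modulo $p$ of the algebra generated by the Jucys--Murphy elements. We first explain where the problem comes from. For a commutative ring $R$, put
\[
L_j=(1\ j)+(2\ j)+\cdots+(j-1\ j)\in RS_n\qquad(1\leq j\leq n).
\]
These elements commute, and the $R$-subalgebra $G_n(R)$ that they generate is the \emph{Gelfand--Tsetlin algebra}. Let $I_n$ be the number of standard tableaux with $n$ nodes. Over a field of characteristic zero, $G_n$ consists of all operators that are diagonal in Young's seminormal bases. It is therefore maximal commutative of dimension $I_n$. This fact underlies the approach of Okounkov and Vershik \cite{OV} to the representations of $S_n$.

The symmetric polynomials in the $L_j$ behave equally well in all characteristics. By Jucys \cite{Ju} and Murphy \cite{Mu}, they form the whole centre of $\Z S_n$. In particular, the dimension of their span does not drop modulo any prime. One can ask the same of all polynomials.

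\begin{question}\label{q:main}
Let $\F$ be a field of characteristic $p>0$.
\begin{enumerate}
\item Is $\dim G_n(\F)=I_n$? For all $p$ at once, this asks whether $G_n(\Z)$ is its own centralizer in $\Z S_n$.
\item Is $G_n(\F)$ a maximal commutative subalgebra of $\F S_n$?
\end{enumerate}
\end{question}

The same questions make sense for cyclotomic Hecke algebras, where the centre is again well understood. Francis and Graham \cite{FG} proved the conjecture of Dipper and James that Murphy's theorem holds for Iwahori--Hecke algebras of type $A$. Brundan \cite{Br} treated degenerate cyclotomic Hecke algebras. In the non-degenerate case, Hu and Shi \cite{HS} showed that the dimension of the centre is independent of the field and of the parameters, and the centre conjecture is the subject of \cite{HMSW}.

Much less is known about the full Gelfand--Tsetlin algebra. Brundan and Kleshchev \cite{BK} identified it with the subalgebra of a Khovanov--Lauda--Rouquier algebra generated by dots and idempotents. The nilpotency orders of the dots are bounded in \cite{HL,HM2}. In level two and infinite quantum characteristic, the algebra can be studied through the diagram algebras of \cite{BS}. We know of no earlier answer to Question \ref{q:main}(1).

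We answer both parts in the negative, at every prime.

\begin{thm}[Theorem \ref{thm:levelone} and Corollary \ref{cor:Z}]\label{thm:intro}
Let $\F$ be a field of characteristic $p>0$.
\begin{enumerate}
\item If $n\geq 141p-238$, then $\dim G_n(\F)<I_n$. Moreover,
\[
\limsup_{n\to\infty}\frac{\dim G_n(\F)}{I_n}<1.
\]
\item If $n\geq 16p-23$, then $G_n(\F)$ is not maximal commutative in $\F S_n$.
\item Let $C_n$ be the centralizer of $G_n(\Z)$ in $\Z S_n$. The finite group $C_n/G_n(\Z)$ has nontrivial $p$-part if $n\geq 141p-238$, and trivial $p$-part if $n<p$. The exponent of its $p$-part tends to infinity with $n$.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{thm:general}]\label{thm:intro:hecke}
Fix a field, a Hecke parameter of finite quantum characteristic, and integral cyclotomic parameters of any level. For all large $n$, the Gelfand--Tsetlin subalgebra of the cyclotomic Hecke algebra of rank $n$ has smaller dimension than in the semisimple case, and it is not maximal commutative.
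\end{thm}

\begin{rmk}
\begin{enumerate}
\item The first $n$ at which the dimension drops lies between $p$ and $141p-238$. We do not claim that the constants are optimal.
\item On some generalized eigenspaces of the $L_j$, all but an arbitrarily small fraction of the dimension is lost (Theorem \ref{thm:general}(3)).
\item We do not obtain a closed formula for $\dim G_n(\F)$. We show that its logarithm is $\frac12 n\log n+O(n)$ (Proposition \ref{prop:lower}), but we do not know whether $\dim G_n(\F)/I_n$ tends to zero.
\item The failure of maximal commutativity is the easier half, and individual examples may have been noticed before, especially in higher level. The main contribution is the drop in dimension.
\end{enumerate}
\end{rmk}

\subsection{Methods}
Let $\cO=\Z_{(p)}$. The ring $G_n(\cO)$ is a ring of functions on the set of standard tableaux. It is obtained by gluing one copy of $\cO$ for each tableau along the congruences between content vectors. We look for an element of this ring that is divisible by $p$ in $\cO S_n$ but not in $G_n(\cO)$. There are three steps.

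First, we choose a core whose abacus has two runners much longer than the others, and we extend it by $w$ full cycles of residues. Each cycle can only advance one bead along one of these two runners, and it raises the degree of the tableau by at most one. Our cores are a variant of the Rouquier cores of Chuang and Kessar \cite{CK}. Residue sequences of this kind also appear in Evseev's work \cite{Ev} on wreath products.

Second, we use the grading of \cite{BK} and the homogeneous basis of Hu and Mathas \cite{HM1}. They turn the degree bound into a vanishing statement: on the chosen eigenspace, any product of $w+1$ of the new dots is zero modulo $p$.

Third, we restrict functions to a family of tableaux indexed by $S_1\times\cdots\times S_h$, where $w=\binom{h+1}{2}$. The resulting quotient of $G_n(\cO)$ has a basis of monomials, one of which has degree $\binom{h+1}{3}$. This grows like $w^{3/2}$, so it eventually exceeds $w$. That monomial is the element we want.

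\subsection{Outline}
\S\ref{sec:prelim} recalls the facts that we use about tableaux, Hecke algebras and gradings. \S\ref{sec:cores} contains the abacus combinatorics. \S\ref{sec:div} proves the two divisibility statements. \S\ref{sec:dim} deduces the theorems, first in arbitrary level and then with explicit constants in level one.

\subsection{Notation}
For a unit $\xi$ in a commutative ring, define $[c]_\xi$ for $c\in\Z$ by $[0]_\xi=0$ and $[c+1]_\xi=1+\xi[c]_\xi$. Then
\begin{equation}\label{eq:qint}
[c+a]_\xi=[a]_\xi+\xi^a[c]_\xi.
\end{equation}
Fix a field $\F$ and $q\in\F^\times$. Let $e\geq2$ be the least positive integer with $[e]_q=0$; we assume that it exists. Thus $[c]_q=[c']_q$ if and only if $c\equiv c'\pmod e$. Fix a level $\ell\geq1$ and integers $\kappa_1,\dots,\kappa_\ell$, with $\kappa_1=0$ if $\ell=1$. Symmetric groups correspond to $\ell=1$, $q=1$ and $e=p$.

\section{Preliminaries}\label{sec:prelim}

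\subsection{Tableaux and the abacus}\label{subsec:abacus}
A multipartition is an $\ell$-tuple $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ of partitions. The node in row $i$ and column $j$ of $\lambda^{(l)}$ has \emph{content} $\kappa_l+j-i$. Its \emph{residue} is its content modulo $e$.

Let $\Std_n$ be the set of standard tableaux whose shape is a multipartition of $n$. For $t\in\Std_n$, let $c_j(t)$ be the content of the node containing $j$, and let $\res(t)\in(\Z/e\Z)^n$ be the sequence of residues. Write $\Std(\nu)$ for the set of $t$ with $\res(t)=\nu$.

A node is \emph{below} another if it lies in a later component, or in a later row of the same component. The degree of adding a node $A$ of residue $i$ to a multipartition is
\[
\#\{\text{addable $i$-nodes below }A\}-\#\{\text{removable $i$-nodes below }A\}.
\]
Following \cite{BKW}, $\deg t$ is the sum of the degrees of the $n$ additions that build $t$.

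Choose integers $s_1,\dots,s_\ell$ such that $s_l-\kappa_l$ modulo $e$ does not depend on $l$. The \emph{beads} of $\lambda^{(l)}$ are the elements of
\[
X^{(l)}=\{\lambda^{(l)}_i-i+s_l: i\geq1\},
\]
and the other integers are its \emph{gaps}. We write $(r,a)$ for the position $re+a$ with $0\leq a<e$, and say that it lies in row $r$ and on runner $a$.

Adding a node amounts to a \emph{move} of a bead from a position $x-1$ to a gap $x$. The runner of $x$ and the residue of the node determine each other, in the same way in every component. The contribution of the node's own component to the degree of the addition is
\begin{equation}\label{eq:deg}
\sum_{x'<x,\ x'\equiv x\ (\mathrm{mod}\ e)}\big(\mathbf 1_X(x'-1)-\mathbf 1_X(x')\big),
\end{equation}
where $X$ is the set of beads of that component.

An \emph{advance} takes a bead from $(r,a)$ to a gap $(r+1,a)$. A component is a \emph{core} if there are integers $h_0,\dots,h_{e-1}$ such that the beads on runner $a$ fill exactly the rows $r<h_a$. We call the $h_a$ its \emph{heights}. The heights of a core in component $l$ have sum $s_l$, and any $e$ integers with this sum occur.

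\subsection{Hecke algebras and Gelfand--Tsetlin orders}
We use the presentation of \cite[\S2]{HM2}, which covers the degenerate and non-degenerate cases together. For a commutative ring $R$ and $\xi\in R^\times$, the algebra $H_n(R)$ has generators $T_1,\dots,T_{n-1}$ and $L_1,\dots,L_n$. The $T_r$ satisfy the braid relations, the $L_j$ commute, and
\begin{gather*}
\prod_{l=1}^\ell(L_1-[\kappa_l]_\xi)=0,\qquad (T_r+1)(T_r-\xi)=0,\\
L_{r+1}(T_r-\xi+1)=T_rL_r+1,\qquad T_rL_j=L_jT_r\quad(j\neq r,r+1).
\end{gather*}
It is free of rank $\ell^nn!$ over $R$. For $m\leq n$ it contains $H_m(R)$, which commutes with $L_{m+1},\dots,L_n$. When $\ell=1$ and $\xi=1$, it is $RS_n$ with its Jucys--Murphy elements. Let $G_n(R)$ be the subalgebra generated by $L_1,\dots,L_n$. Over $\F$ we always take $\xi=q$.

Let $\cO$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $\F$. Let $\xi\in\cO^\times$ be a lift of $q$ with $[c]_\xi\neq0$ for all $c\neq0$. One can always take $\cO=\F[x]_{(x)}$ and $\xi=q+x$. For $\F_pS_n$ one can also take $\cO=\Z_{(p)}$ and $\xi=1$.

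The algebras $H_n(\F)$ depend only on the $\kappa_l$ modulo $e$. When working with ranks $n\leq N$, we may and do assume that $\kappa_l-\kappa_{l+1}\geq 2N$ for all $l<\ell$. The theory of seminormal forms then gives the following.

\begin{thm}[\cite{AK}, {\cite[\S3]{HM2}}]\label{thm:seminormal}
The algebra $G_n(K)$ is its own centralizer in $H_n(K)$. The assignment $L_j\mapsto([c_j(t)]_\xi)_t$ identifies it with the algebra of all functions $\Std_n\to K$.
\end{thm}

We therefore regard $G_n(\cO)$ as a ring of $\cO$-valued functions on $\Std_n$. It is free of rank $\#\Std_n$, and $G_n(\F)$ is the image of the map
\begin{equation}\label{eq:red}
G_n(\cO)/\pi G_n(\cO)\longrightarrow H_n(\F).
\end{equation}
The centralizer of $G_n(\cO)$ in $H_n(\cO)$ is $C_n(\cO)=H_n(\cO)\cap G_n(K)$.

For $\nu\in(\Z/e\Z)^n$, let $e(\nu)\in G_n(\F)$ be the projector onto the simultaneous generalized eigenspace on which each $L_j$ has eigenvalue $[\nu_j]_q$. Put $G(\nu)=G_n(\F)e(\nu)$.

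\begin{lemma}\label{lemma:idem}
The indicator function $1_\nu$ of $\Std(\nu)$ lies in $G_n(\cO)$ and reduces to $e(\nu)$. In particular, $\dim G(\nu)\leq\#\Std(\nu)$.
\end{lemma}
\begin{proof}
The ring $\cO^{\Std_n}$ is integral over $G_n(\cO)$. So every maximal ideal of $G_n(\cO)$ has the form $\{f:f(t)\in\pi\cO\}$, and two tableaux give the same ideal exactly when they have the same residue sequence. The ideals of functions vanishing on the nonempty sets $\Std(\nu)$ are thus pairwise comaximal, with zero intersection.

By the Chinese remainder theorem, $1_\nu\in G_n(\cO)$ and each nonzero ring $G_n(\cO)1_\nu$ is local. The reductions of the $1_\nu$ are therefore orthogonal idempotents with sum $1$, and $L_j-[\nu_j]_q$ is nilpotent on the one indexed by $\nu$. These properties characterize the $e(\nu)$.
\end{proof}

\subsection{The grading}
The next statement combines the main theorem of Brundan--Kleshchev with that of Hu--Mathas.

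\begin{thm}[\cite{BK,HM1}]\label{thm:graded}
The algebras $H_n(\F)$ carry $\Z$-gradings and anti-involutions $*$, compatible with the inclusions $H_m(\F)\subset H_n(\F)$, with the following properties.
\begin{enumerate}
\item The element $e(\nu)$ is homogeneous of degree $0$, the element $(L_j-[\nu_j]_q)e(\nu)$ is homogeneous of degree $2$, and $*$ fixes each $L_j$.
\item There is a cellular basis $\{\psi_{st}\}$, indexed by pairs $s,t\in\Std_n$ of the same shape. The element $\psi_{st}$ lies in $e(\res\, s)H_n(\F)e(\res\, t)$, is homogeneous of degree $\deg s+\deg t$, and satisfies $\psi_{st}^*=\psi_{ts}$.
\end{enumerate}
\end{thm}

In the notation of \cite{BK}, $(L_j-[\nu_j]_q)e(\nu)$ is a nonzero scalar multiple of $y_je(\nu)$, and $*$ is the anti-involution fixing the homogeneous generators. The compatibility holds because the inclusions send $y_j\mapsto y_j$ and $\psi_r\mapsto\psi_r$, and send $e(\nu)$ to the sum of the idempotents of its extensions.

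Call a multipartition \emph{isolated} if no other multipartition has the same multiset of residues.

\begin{cor}\label{cor:simple}
Let $\rho$ be an isolated multipartition of $m$, and let $\nu^0$ be the residue sequence of a standard $\rho$-tableau. Then $e(\nu^0)H_m(\F)e(\nu^0)$ is a simple algebra.
\end{cor}
\begin{proof}
Let $f$ be the sum of the $e(\nu)$ over all rearrangements $\nu$ of $\nu^0$. By Theorem \ref{thm:graded}(2), $f$ is central, and $fH_m(\F)$ has as a basis the $\psi_{st}$ of shape $\rho$. Cellularity gives $\psi_{st}\psi_{uv}=g_{tu}\psi_{sv}$ for a scalar matrix $(g_{tu})$. Since $fH_m(\F)$ has an identity, this matrix is invertible. So $fH_m(\F)$ is a matrix algebra, and so is each of its nonzero corners.
\end{proof}

\section{Combinatorics of separated cores}\label{sec:cores}

\subsection{The cores}
Fix $w\geq1$. Let $k_l\in\{0,\dots,e-1\}$ be congruent to $\kappa_l-\kappa_1$ modulo $e$, and take $s_l=3w-2+k_l$ in \S\ref{subsec:abacus}. Start from the heights
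\[
h_0=2w-1,\qquad h_1=\cdots=h_{e-2}=0,\qquad h_{e-1}=w-1.
\]
In component $l$, add one to the heights of the first $k_l$ runners in the list $0,e-1,e-2,\dots,1$. This defines a multipartition $\rho=\rho_w$ all of whose components are cores. Its heights satisfy
\begin{equation}\label{eq:sep}
h^{(l)}_1\leq\cdots\leq h^{(l)}_{e-2}\leq h^{(l)}_{e-1}-(w-1),\qquad h^{(l)}_{e-1}+w\leq h^{(l)}_0.
\end{equation}
When $e=2$, the first chain of inequalities is omitted.

The following is an instance of Fayers's description of blocks of weight zero \cite{Fa}. We give a direct proof.

\begin{lemma}\label{lemma:isolated}
The multipartition $\rho$ is isolated. If $\ell=1$, every core is isolated.
\end{lemma}
\begin{proof}
Let $\mu$ have the same multiset of residues as $\rho$. Each move transfers a bead from one runner to the next. Hence, counting from a sufficiently negative row and summing over components, $\mu$ and $\rho$ have the same number of beads on each runner.

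Undo advances in $\mu$ until every component is a core, and let $d_a^{(l)}$ be the resulting heights. The matrices $(d_a^{(l)})$ and $(h_a^{(l)})$ have the same sums over $l$ and the same sums over $a$. The size of a tuple of cores with heights $d_a^{(l)}$ is a constant plus
\[
\sum_{l,a}\Big(\tfrac e2\,d_a^{(l)}(d_a^{(l)}-1)+a\,d_a^{(l)}\Big).
\]
With the sums over $l$ fixed, this is minimal exactly when, for each $a$, the $d_a^{(l)}$ differ by at most one. The heights of $\rho$ have this property. Undoing an advance lowers the size, and $|\mu|=|\rho|$. So $\mu$ is itself a tuple of cores, and $d_a^{(l)}=h_a+\varepsilon_{la}$ with $\varepsilon_{la}\in\{0,1\}$.

List the runners in the order $0,e-1,\dots,1$. Row $l$ of $(\varepsilon_{la})$ contains $k_l$ ones. Comparing column sums with those for $\rho$, the first $j$ columns contain $\sum_l\min(j,k_l)$ ones, for every $j$. This is the largest possible number, so the ones in each row form an initial segment. Thus $\mu=\rho$.

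If $\ell=1$ and $\rho$ is any core, the sums over $l$ already give $d_a^{(1)}=h_a^{(1)}$, and $|\mu|=|\rho|$ gives $\mu=\rho$.
\end{proof}

The size of a partition is the number of pairs consisting of a bead and a smaller gap. For $\ell=1$, the beads of $\rho$ in rows $0,\dots,w-2$ contribute $(e-2)(w-1)^2$ such pairs. For $0\leq j<w$, the bead at $(w-1+j,0)$ contributes $(w-1)(e-2)+j(e-1)$. Hence
\begin{equation}\label{eq:size}
|\rho_w|=(e-2)(w-1)(2w-1)+(e-1)\binom w2\qquad(\ell=1).
\end{equation}

\subsection{Cycles of residues}\label{subsec:cycles}
A \emph{cycle} is a sequence of $e$ moves whose targets lie on the runners $1,2,\dots,e-1,0$, in this order. A priori the moves may take place in different components. All cycles have the same residue sequence, which we denote by $\delta$.

\begin{lemma}\label{lemma:cycle}
Let $\mu$ be obtained from $\rho$ by at most $w-1$ advances on the runners $0$ and $e-1$. Then any cycle starting at $\mu$ takes place in a single component $l$, and its net effect is one advance on runner $0$ or on runner $e-1$. The sum of the degrees of its moves is $\ell-l+1$ in the first case and $\ell-l$ in the second.
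\end{lemma}
\begin{proof}
We first check that in $\mu$ only beads on runner $0$ can move. Fix a component, in which $j'$ advances were made on runner $e-1$ and $j''$ on runner $0$. Then $j'+j''\leq w-1$.

Runner $e-1$ has no gap in the rows $r<h^{(l)}_{e-1}-j'$. By the first part of \eqref{eq:sep}, every bead on a runner $1\leq a\leq e-2$ is therefore followed by a bead. The beads on runner $e-1$ lie in rows $r\leq h^{(l)}_{e-1}-1+j'$, and runner $0$ has no gap in the rows $r<h_0^{(l)}-j''$. By the second part of \eqref{eq:sep}, these beads are also followed by beads.

The cycle begins by moving a bead from $(r,0)$ to $(r,1)$ in some component $l$. When this bead reaches a runner $a\leq e-2$, it is the only bead on runner $a$, in any component, that might move. So the first $e-1$ moves carry it to $(r,e-1)$. There are then at most two choices for the last move:
\begin{itemize}
\item the same bead moves to $(r+1,0)$, and the net effect is an advance on runner $0$; or
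\item a bead at $(r-1,e-1)$ moves to the vacated position $(r,0)$, and the net effect is an advance on runner $e-1$.
\end{itemize}

It remains to compute the degree. Each component after the $l$th is unchanged during the cycle, and each residue occurs once. A partition has one more addable node than removable nodes, so each of these components contributes $1$. Together they contribute $\ell-l$.

For component $l$, fix $R<r-1$ such that all rows up to and including $R$ are full. Let $A(u)$ and $B(u)$ be the numbers of beads of $\mu^{(l)}$ in the rows $R<r'<u$ of runners $0$ and $e-1$, respectively. By \eqref{eq:deg}, the contributions of the first $e-1$ moves telescope to $A(r)-B(r)$.

A last move to $(u,0)$ contributes the number of beads on runner $e-1$ in the rows $R\leq r'\leq u-2$, minus the number of beads on runner $0$ in the rows $R<r'\leq u-1$. Both are counted just before that move. If $u=r+1$, this is $1+B(r)-A(r)$, since $(r,0)$ has been vacated. If $u=r$, it is
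\[
1+B(r-1)-A(r)=B(r)-A(r),
\]
since $(r-1,e-1)$ is a bead. So component $l$ contributes $1$ in the first case and $0$ in the second.
\end{proof}

We fix the following notation until the end of \S\ref{subsec:levelone}. Let $m=|\rho|$, and let $\nu^0$ be the residue sequence of some standard $\rho$-tableau. Let $D$ be the largest degree of a tableau in $\Std(\nu^0)$, and choose $t_0\in\Std(\nu^0)$ of degree $D$. By Lemma \ref{lemma:isolated}, every tableau in $\Std(\nu^0)$ has shape $\rho$. Finally, let
\[
\nu=\nu^0\delta^w\in(\Z/e\Z)^{m+ew}
\]
be the concatenation of $\nu^0$ and $w$ copies of $\delta$.

\begin{cor}\label{cor:top}
Every tableau in $\Std(\nu)$ has degree at most $D+\ell w$. The algebra $e(\nu)H_{m+ew}(\F)e(\nu)$ vanishes in degrees greater than $2D+2\ell w$.
\end{cor}
\begin{proof}
Such a tableau is built from an element of $\Std(\nu^0)$ by $w$ cycles. Apply Lemma \ref{lemma:cycle} to each of them in turn. The second statement follows from Theorem \ref{thm:graded}(2).
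\end{proof}

\subsection{A family of tableaux}\label{subsec:family}
Let $h\leq w$ and $u=\binom{h+1}2$. We extend $t_0$ in $h$ stages, using only runner $0$ of the first component. At stage $s$, we advance each of the $s$ largest beads of this runner once, in any order. Each advance is carried out as a cycle in which one bead makes all $e$ moves.

This is possible for the following reason. Just before stage $s$, the $i$th largest bead lies in row $h_0+s-2i$, for $1\leq i\leq s$. So the next position on runner $0$ after each of these beads is a gap. Moreover, $h_0+s-2i\geq h_0-w=h_{e-1}$, so the other runners are empty in these rows.

We obtain a set of tableaux
\[
\Omega_h\cong S_1\times S_2\times\cdots\times S_h.
\]
They all have the same shape and residue sequence $\nu^0\delta^u$.

The $j$th cycle adds $e$ nodes with consecutive contents, the first of which has the entry
\[
n_j=m+e(j-1)+1.
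\]
Stage $s$ consists of the cycles $j=\binom s2+i$ with $1\leq i\leq s$. As $t$ runs through $\Omega_h$, the corresponding contents $c_{n_j}(t)$ run through all orderings of $s$ fixed distinct integers, independently for different $s$.

\section{Divisibility in the Gelfand--Tsetlin order}\label{sec:div}

\subsection{A vanishing result}

\begin{prop}\label{prop:vanish}
In $H_{m+ew}(\F)$, any product of $\ell w+1$ elements of the form $(L_j-[\nu_j]_q)e(\nu)$ with $m<j\leq m+ew$ is zero.
\end{prop}
\begin{proof}
Let $z$ be such a product, and let $E=e(\nu^0)H_m(\F)e(\nu^0)$. The element $z$ is the product of $e(\nu^0)$ and a polynomial in $L_{m+1},\dots,L_{m+ew}$, so it commutes with $E$. Therefore $J=\{a\in E:za=0\}$ is a two-sided ideal of $E$.

The element $z\psi_{t_0t_0}$ lies in $e(\nu)H_{m+ew}(\F)e(\nu)$ and has degree $2D+2\ell w+2$. It is zero by Corollary \ref{cor:top}, so $J\neq0$. By Corollary \ref{cor:simple}, $J=E$. Hence $z=ze(\nu^0)=0$.
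\end{proof}

\subsection{A primitive element}
Suppose now that $h\leq w\leq u=\binom{h+1}2$. For $j=\binom s2+i$ with $1\leq i\leq s$, put $b_j=s-i$. Thus
\[
(b_1,b_2,\dots)=(0;\ 1,0;\ 2,1,0;\ 3,2,1,0;\ \dots).
\]
Let $\gamma\in\cO$ be a lift of $[\delta_1]_q$, and put $x_j=L_{n_j}-\gamma$. Define
\begin{equation}\label{eq:P}
P=1_\nu\prod_{j=1}^w x_j^{b_j}\in G_{m+ew}(\cO),\qquad d=\sum_{j=1}^wb_j.
\end{equation}
For $N\geq m+eu$, let $U_N$ be the set of ways to extend a tableau of $\Omega_h$ to a standard tableau with $N$ nodes. This set is nonempty, and it depends only on the common shape of the tableaux in $\Omega_h$.

\begin{prop}\label{prop:P}
\begin{enumerate}
\item If $b\geq1$ and $d\geq b(\ell w+1)$, then $P\in\pi^bH_{m+ew}(\cO)$.
\item For $N\geq m+eu$, the image of $PG_N(\cO)$ in $G_N(\cO)/\pi G_N(\cO)$ has dimension at least $\#U_N$.
\item For every $n\geq m+ew$, we have $P\notin\pi G_n(\cO)$.
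\end{enumerate}
\end{prop}

The proof uses the classical basis of a splitting algebra.

\begin{lemma}\label{lemma:split}
Let $z_1,\dots,z_s\in\cO$ be distinct. Let $A_s\subset\cO^{S_s}$ be the $\cO$-algebra generated by the functions $X_i(\sigma)=z_{\sigma(i)}$. Then the monomials $X_1^{a_1}\cdots X_s^{a_s}$ with $0\leq a_i\leq s-i$ form an $\cO$-basis of $A_s$.
\end{lemma}
\begin{proof}
Divide $\prod_j(Y-z_j)$ by the monic polynomial $\prod_{j<i}(Y-X_j)$. The quotient is monic of degree $s-i+1$, has coefficients in $\cO[X_1,\dots,X_{i-1}]$, and vanishes at $X_i$. So the stated $s!$ monomials span $A_s$. The $X_i$ separate the points of $S_s$, so $A_s$ has rank $s!$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P}]
(1) Write $P$ as a product of $b$ elements, each of which is $1_\nu$ times at least $\ell w+1$ of the $x_j$. By Lemma \ref{lemma:idem} and Proposition \ref{prop:vanish}, each of these elements lies in $\pi H_{m+ew}(\cO)$.

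(2) Restrict functions to the subset $\Omega_h\times U_N$ of $\Std_N$. On this subset:
\begin{itemize}
\item $L_1,\dots,L_m$ are constant;
\item $L_{n_j+a}=[a]_\xi+\xi^aL_{n_j}$ for $1\leq j\leq u$ and $0\leq a<e$, by \eqref{eq:qint};
\item the $x_j$ of stage $s$ depend only on the factor $S_s$, and generate an algebra $A_s$ as in Lemma \ref{lemma:split}; and
\item the $L_j$ with $j>m+eu$ depend only on the factor $U_N$ and separate its points, so they generate an algebra $B$ that is free of rank $\#U_N$.
\end{itemize}
All of these modules are free over $\cO$, so their tensor product embeds in the ring of functions on the product set. Restriction is therefore a surjection
\[
G_N(\cO)\twoheadrightarrow A\otimes_\cO B,\qquad A=A_1\otimes_\cO\cdots\otimes_\cO A_h.
\]
Since $w\leq u$, the function $1_\nu$ restricts to $1$. So $P$ maps to $f\otimes1$, where $f=\prod_{j\leq w}x_j^{b_j}$. By Lemma \ref{lemma:split}, $f$ belongs to an $\cO$-basis of $A$. Hence $PG_N(\cO)$ maps onto $f\otimes B$, which is a direct summand of rank $\#U_N$. Reducing modulo $\pi$ proves (2).

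(3) Take $N=\max(n,m+eu)$. If $P\in\pi G_n(\cO)$, then $P\in\pi G_N(\cO)$, which contradicts (2).
\end{proof}

\begin{cor}\label{cor:drop}
Suppose that $d\geq b(\ell w+1)$ for some $b\geq1$, and let $n\geq m+ew$.
\begin{enumerate}
\item We have $\dim G_n(\F)<\#\Std_n$. If $n\geq m+eu$, then
\[
\dim G_n(\F)\leq\#\Std_n-\#U_n.
\]
\item The module $C_n(\cO)/G_n(\cO)$ has an element whose annihilator is $\pi^b\cO$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prop:P}(1), the image of $PG_n(\cO)$ lies in the kernel of \eqref{eq:red}. Parts (2) and (3) of that proposition then give (1). For (2), take the class of $\pi^{-b}P\in C_n(\cO)$. It is killed by $\pi^b$, but not by $\pi^{b-1}$, since $P\notin\pi G_n(\cO)$.
\end{proof}

\section{Dimension results}\label{sec:dim}

\subsection{Cyclotomic Hecke algebras}

\begin{thm}\label{thm:general}
\begin{enumerate}
\item For all large $n$, we have $\dim G_n(\F)<\#\Std_n$. For each $b\geq1$ and all large $n$, the module $C_n(\cO)/G_n(\cO)$ contains a copy of $\cO/\pi^b$.
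\item For $n\geq|\rho_3|+3e$, the algebra $G_n(\F)$ is not maximal commutative in $H_n(\F)$.
\item There are residue sequences $\nu$ of standard tableaux for which $\dim G(\nu)/\#\Std(\nu)$ is arbitrarily small.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $h=3b\ell+2$ and $w=u=\binom{h+1}2$. Then
\[
d=\sum_{s=1}^h\binom s2=\frac{w(h-1)}3=b\ell w+\frac w3\geq b(\ell w+1),
\]
because $w\geq h>3b$. Apply Corollary \ref{cor:drop}.

(2) Take $w=3$ and $h=2$. Then $\Omega_2$ consists of two distinct tableaux $s,t\in\Std(\nu)$ of the same shape. Their cycles are advances on runner $0$ of the first component, so both have degree $D+3\ell$ by Lemma \ref{lemma:cycle}. Corollary \ref{cor:top} gives
\[
(L_j-[\nu_j]_q)\psi_{st}=0=\psi_{st}(L_j-[\nu_j]_q)\qquad(j\leq m+3e).
\]
The element $\psi_{st}$ lies in $H_{m+3e}(\F)$, so it also commutes with $L_j$ for $j>m+3e$. Hence it centralizes $G_n(\F)$. But $*$ fixes $G_n(\F)$ pointwise, while $\psi_{st}^*=\psi_{ts}\neq\psi_{st}$. So $\psi_{st}\notin G_n(\F)$.

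(3) Take $w=\binom{h+1}2$. By Proposition \ref{prop:vanish}, $G(\nu)$ is spanned by the products of elements of $G(\nu^0)$ with monomials of degree at most $\ell w$ in $ew$ variables. With Lemma \ref{lemma:idem}, this gives
\[
\dim G(\nu)\leq 2^{(e+\ell)w}\,\#\Std(\nu^0).
\]
The construction of \S\ref{subsec:family} can be started from any element of $\Std(\nu^0)$, so
\[
\#\Std(\nu)\geq\#\Std(\nu^0)\prod_{s=1}^hs!.
\]
Since $\log\prod_{s\leq h}s!=\frac12w\log w+O(w)$, the ratio tends to zero as $h\to\infty$.
\end{proof}

\subsection{Symmetric groups and Iwahori--Hecke algebras}\label{subsec:levelone}
From now on $\ell=1$, so that $\#\Std_n=I_n$. We use the following theorem of McKay, Morse and Wilf \cite{MMW}. Fix a standard tableau $T$ whose shape $\lambda$ is a partition of $j$. As $n\to\infty$, the proportion of standard tableaux with $n$ nodes that extend $T$ tends to $f^\lambda/j!$, where $f^\lambda$ is the number of standard $\lambda$-tableaux.

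\begin{thm}\label{thm:levelone}
\begin{enumerate}
\item If $n\geq141e-238$, then $\dim G_n(\F)<I_n$ and $C_n(\cO)\neq G_n(\cO)$.
\item We have $\limsup_{n\to\infty}\dim G_n(\F)/I_n<1$.
\item If $n\geq16e-23$, then $G_n(\F)$ is not maximal commutative in $H_n(\F)$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $h=4$ and $w=8$, so that $u=10$. The element \eqref{eq:P} is
\[
P=1_\nu\,x_2\,x_4^2\,x_5\,x_7^3\,x_8^2,
\]
and $d=9=w+1$. By \eqref{eq:size},
\[
m+ew=105(e-2)+28(e-1)+8e=141e-238.
\]
So Corollary \ref{cor:drop}, with $b=1$, gives (1). It also gives $\dim G_n(\F)\leq I_n-\#U_n$ for large $n$. By \cite{MMW}, the ratio $\#U_n/I_n$ has a positive limit, which proves (2). Part (3) is Theorem \ref{thm:general}(2), since
\[
|\rho_3|+3e=10(e-2)+3(e-1)+3e=16e-23.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:Z}
Let $C_n$ be the centralizer of $G_n(\Z)$ in $\Z S_n$. The group $C_n/G_n(\Z)$ is finite. Its $p$-part is nontrivial for $n\geq141p-238$ and trivial for $n<p$, and the exponent of its $p$-part tends to infinity with $n$.
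\end{cor}
\begin{proof}
Take $\cO=\Z_{(p)}$ and $\xi=1$. Finiteness follows from Theorem \ref{thm:seminormal}. Centralizers commute with localization, so the $p$-part is $C_n(\cO)/G_n(\cO)$. Theorem \ref{thm:levelone}(1) shows that it is nontrivial for $n\geq141p-238$, and Theorem \ref{thm:general}(1) shows that its exponent tends to infinity.

Now let $n<p$. The contents of two distinct addable nodes of a partition of size less than $n$ differ by a nonzero integer of absolute value at most $n$. So distinct tableaux in $\Std_n$ have distinct residue sequences, and $G_n(\cO)=\cO^{\Std_n}$ by Lemma \ref{lemma:idem}. This is the maximal order of $G_n(K)$, so it equals $C_n(\cO)$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

\subsection{A lower bound}
We finish by showing that the loss of dimension is at most exponential in $n$. The argument uses the action of nil-Hecke algebras on repeated $i$-induction, an idea of Chuang and Rouquier \cite{CR}.

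\begin{prop}\label{prop:lower}
For $\ell=1$ and fixed $e$, we have $\log\dim G_n(\F)=\frac12n\log n+O(n)$.
\end{prop}
\begin{proof}
The upper bound holds because $\log I_n=\frac12n\log n+O(n)$.

Let $\alpha$ be the residue sequence of a standard tableau whose shape is a core of size $k$. Suppose that this core has $s$ addable $i$-nodes, and let $\beta$ be $\alpha$ followed by $s$ copies of $i$. We claim that
\begin{equation}\label{eq:nil}
\dim G(\beta)\geq s!\,\dim G(\alpha).
\end{equation}

Put $Y_j=y_{k+j}e(\beta)$ for $1\leq j\leq s$, in the notation of \cite{BK}. The $Y_j$ and the elements $\psi_{k+j}e(\beta)$ with $1\leq j<s$ satisfy the relations of the nil-Hecke algebra of rank $s$, and they commute with $G(\alpha)$. Let $\omega$ be the image of the longest divided difference operator $\partial$. We use the following standard facts (see \cite[\S2.2]{KL}).
\begin{itemize}
\item The operator $\partial$ generates the unit ideal of the nil-Hecke algebra, and $\omega f\omega=\partial(f)\omega$ for every polynomial $f$.
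\item The monomials $Y^a$ with $0\leq a_j\leq s-j$ form a basis of the polynomial ring over the symmetric polynomials. There is a dual basis $(f_a)$, with $\partial(f_aY^{a'})=\delta_{aa'}$.
\end{itemize}
Suppose that $\sum_a g_aY^a=0$ with $g_a\in G(\alpha)$. Multiplying by $\omega f_a$ on the left and by $\omega$ on the right gives $g_a\omega=0$, and hence $g_ae(\beta)=0$. Now $e(\beta)\neq0$, and $e(\alpha)H_k(\F)e(\alpha)$ is simple by Lemma \ref{lemma:isolated} and Corollary \ref{cor:simple}. So the homomorphism $g\mapsto ge(\beta)$ is injective on this algebra, and $g_a=0$. This proves \eqref{eq:nil}.

For $s\geq1$ and $0\leq a\leq e-1$, consider the bead set
\[
X_{s,a}=\{x:x<-s\}\cup\{-s+a+je:0\leq j<s\}.
\]
Each of these is a core, $X_{1,0}$ is the empty partition, and $X_{s,e-1}=X_{s+1,0}$. For $a<e-1$, one passes from $X_{s,a}$ to $X_{s,a+1}$ by adding $s$ nodes of the same residue. By \eqref{eq:nil},
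\[
\dim G_n(\F)\geq\prod_{s=1}^h(s!)^{e-1}\qquad\text{whenever }n\geq(e-1)\binom{h+1}2.
\]
For the largest such $h$, the logarithm of the right side is $\frac12n\log n+O(n)$.
\end{proof}

\end{document}
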